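\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\title{A short proof of second order semiclassics\\ with self-generated magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

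\begin{document}
\maketitle

\begin{abstract}
A gas of non-interacting fermions in $\bR^3$ is coupled to a classical
magnetic field $B$, which costs the energy $\beta\int B^2$ and is optimized.
Erd\H os, Fournais and Solovej showed that for $\beta h^2\ge{\rm const}>0$
the ground state energy equals the non-magnetic Weyl term up to a relative
error $O(h^{1+\e})$. We give a short, self-contained proof of this theorem
for the Pauli and the Schr\"odinger operator, with relative error
$O(h^{4/3})$ and for $C^2$ potentials. The proof compares the Green function
with one explicit function. This yields a pointwise Weyl law whose error is
controlled by a maximal function of the derivatives of the vector potential.
No microlocal analysis, multiscale decomposition or Lieb--Thirring inequality
is used.
\end{abstract}

\medskip\noindent
{\it Running title:} A short proof of semiclassics with self-generated field.

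\section{Introduction}

Non-interacting fermions with one-particle Hamiltonian $H$ have ground state
energy $\Tr H_-$, where $\lambda_-=\min\{\lambda,0\}$. For
$H=-h^2\Delta-V$ on $L^2(\bR^3;\bC^2)$ and small $h$, this energy is
approximated by the Weyl term
\begin{equation}\label{weyl}
 \cW(h,V):=\frac{2}{(2\pi h)^{3}}\iint\big[p^2-V(q)\big]_-\,\rd p\,\rd q
 =\int e_0,\qquad e_0:=-\frac{2}{15\pi^2h^3}\,[V]_+^{5/2}.
\end{equation}
For smooth $V$ there is no correction of order $h^{-2}$. The absence of this
term is usually proved by pseudo-differential methods; a proof by coherent
states, with remainder $O(h^{-3+6/5})$ for a localized trace, is given in
\cite{SS}.

In a magnetic field $B=\nabla\times A$ the kinetic energy $T_h(A)$ is either
the Pauli operator
\[
 [\bsigma\cdot(D+A)]^2=(D+A)^2+h\,\bsigma\cdot B,\qquad D:=-ih\nabla,
\]
on $L^2(\bR^3;\bC^2)$, or the Schr\"odinger operator $(D+A)^2$ on
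$L^2(\bR^3)$. The field is called self-generated when it is chosen to minimize
the total energy,
\begin{equation}\label{energy}
 E(\beta,h,V):=\inf_{A\in H^1(\bR^3;\bR^3)}
 \Big[\Tr\big(T_h(A)-V\big)_-+\beta\int|\nabla\times A|^2\Big].
\end{equation}
The competing fields are controlled only in $L^2$, so semiclassical results
for smooth symbols do not apply to them.

The leading term of $E(\beta,h,V)$ was identified in \cite{ES} for
$\beta h^2\ge{\rm const}>0$, and in \cite{EFS1} for $\beta h\to\infty$. In the
first regime, Erd\H os, Fournais and Solovej \cite[Theorem 1.1]{EFS2} proved
that the term of order $h^{-2}$ is still absent. Their proof combines
localization on several length scales, a dyadic decomposition at the Fermi
surface, the magnetic Lieb--Thirring inequality \cite{LLS}, and microlocal
trace asymptotics for a smoothed field. Ivrii \cite{Iv} then obtained the
remainder $O(h^{-1})$, which is sharper than the one below. He derives
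regularity of a minimizer from its Euler--Lagrange equation and applies
microlocal analysis for symbols of limited smoothness.

The purpose of this paper is to prove the theorem of \cite{EFS2} by elementary
means, in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $V\in C_0^2(\bR^3)$ be real valued. There is a constant $C$, depending
only on $V$, such that in the Pauli case
\begin{equation}\label{main}
 \big|E(\beta,h,V)-\cW(h,V)\big|
 \le Ch^{-3}\Big(h^{4/3}+(\beta h)^{-4/3}+(\beta h)^{-3}\Big)
\end{equation}
for all $0<h\le1$ and $\beta>0$. In particular, for every $\e<1/3$ and every
$\kappa_0>0$,
\[
 \lim_{h\to0,\ \beta h^2\ge\kappa_0}h^{2-\e}\,\big|E(\beta,h,V)-\cW(h,V)\big|=0 .
\]
In the Schr\"odinger case both statements hold with $\cW$ replaced by $\cW/2$.
\end{theorem}

Thus the error is $o(h^{-2})$ as soon as $\beta h^{7/4}\to\infty$. The theorem
follows from an estimate for each individual field.

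\begin{theorem}\label{thm:fixed}
For $V$ and $h$ as above and all $A\in C_0^\infty(\bR^3;\bR^3)$, the Pauli
operator satisfies
\[
 \big|\Tr(T_h(A)-V)_--\cW(h,V)\big|\le Ch^{-3}\,\cR\big(h\|\nabla\times A\|_2\big),
 \qquad \cR(X):=h^{4/3}+X^{8/7}+X^{3/2},
\]
with $C$ depending only on $V$. The Schr\"odinger operator satisfies the same
bound with $\cW/2$.
\end{theorem}

The argument also gives the local estimate \cite[Theorem 3.1]{EFS2}, which
serves as an input for the Scott correction in \cite{EFS3}; see
Corollary~\ref{cor:local}.

The idea is as follows. Resolving the spectrum only to within $\tau$ costs
$h^{-3}\tau^2$ in the energy, so we need the Green function at a distance
$\tau\ll h^{1/2}$ from the spectrum. There it extends over distances
$h/\tau\gg h^{1/2}$, which is too far for the coefficients to be frozen. We
therefore put the linear variation of $V$ and $A$ into the phase of the free
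Green function. Using this approximation on both sides of the resolvent gives
the exact identity \eqref{second}. Its first order term is an explicit
integral, from which everything linear in the field drops out. Its second
order term contains the true resolvent only through its norm. Hence no a
priori information on the field or on the eigenfunctions is required.

Several ingredients have a history. Passing from the resolvent to the spectral
measure along a contour with a gap is due to Pleijel \cite{Pl}; see \cite{Sa}
for Riesz means and \cite{AK} for the resolvent method in spectral
asymptotics. Pointwise Weyl laws were derived from an explicit
three-dimensional parametrix by Avakumovi\'c \cite{Av} and by Frank and Sabin
\cite{FS}. The phase given by the line integral of $A$ comes from gauge
covariant perturbation theory \cite{CN,Ne}. Local averages of the field
determine the length scale in the Lieb--Thirring inequalities of
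\cite{BFFGS,Sh}. Smoothing $A$ on an intermediate scale, and cancelling a
linear term because a real state carries no current, are both used in
\cite{EFS2}. None of the results of these papers is assumed here. We use only
basic operator theory, the Sobolev and Poincar\'e inequalities, and the
Hardy--Littlewood maximal inequality.

\section{Pointwise semiclassics}\label{sec:point}

We write the proofs for the Pauli operator. For the Schr\"odinger case, let
$(D+A)^2$ act on $\bC^2$-valued functions, which doubles all traces, and
delete the term $h\,\bsigma\cdot B$ wherever it occurs. We denote by $\nabla A$
the matrix of all first derivatives of $A$, and by $B_y(\rho)$ the ball of
radius $\rho$ about $y$, with $B(\rho):=B_0(\rho)$.

For every $\Lambda>0$,
\begin{equation}\label{scale}
 \Lambda^{-1}\big(T_h(A)-V\big)=T_{h/\sqrt\Lambda}\big(A/\sqrt\Lambda\big)-V/\Lambda .
\end{equation}
Taking $\Lambda$ large, we may therefore assume that
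\begin{equation}\label{norm}
 V\in C_0^2(\bR^3),\qquad |V|,\ |\nabla V|,\ |\nabla^2V|\le1,\qquad 0<h\le1 .
\end{equation}
Let $A$ be smooth, with $A$ and $\nabla A$ bounded. Then $H:=T_h(A)-V$ is
self-adjoint on the Sobolev space $H^2$, and $C_0^\infty$ is a core. Since
$T_h(A)\ge0$ and $V$ is relatively compact, $H\ge-1$ and the negative spectrum
consists of eigenvalues $\lambda_j$, with continuous orthonormal
eigenfunctions $u_j$. Define
\[
 n(y):=\sum_j|u_j(y)|^2,\qquad e(y):=\sum_j\lambda_j|u_j(y)|^2 ,
\]
so that $\Tr H_-=\int e$. The strength of the field near $y$ is measured by
\[
 m(y):=\sup_{\rho>0}\Big(\frac1{|B_y(\rho)|}\int_{B_y(\rho)}|\nabla A|^2\Big)^{1/2}.
\]

\begin{theorem}[Pointwise asymptotics]\label{thm:point}
Under these assumptions there is a universal constant $C$ such that, for all
$y\in\bR^3$,
\[
 n(y)\le Ch^{-3}\big(1+(hm(y))^{3/2}\big),\qquad
 |e(y)-e_0(y)|\le Ch^{-3}\,\cR\big(hm(y)\big).
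\]
\end{theorem}

This is proved in Sections \ref{sec:green} and \ref{sec:par}. We first draw
the consequences.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:fixed}}

The maximal inequality \cite[Chapter I, Theorem 1]{St}, applied to
$|\nabla A|^2$, states that $|\{m>t\}|\le Ct^{-2}\|\nabla A\|_2^2$. Hence, for
a ball $\Omega$ and $0<p<2$,
\[
 \int_\Omega m^p\le p\int_0^\infty t^{p-1}
 \min\big\{|\Omega|,\,Ct^{-2}\|\nabla A\|_2^2\big\}\,\rd t
 = C_{p,\Omega}\|\nabla A\|_2^p .
\]
The exponents $8/7$ and $3/2$ are less than $2$, so Theorem \ref{thm:point}
gives
\begin{equation}\label{integrated}
 \int_\Omega\big(|e-e_0|+h^2n\big)\le C_\Omega h^{-3}\,\cR\big(h\|\nabla A\|_2\big).
\end{equation}
If $\theta$ is smooth, real, and constant near infinity, then
$[[H,\theta],\theta]=-2h^2|\nabla\theta|^2$, and thus
\begin{equation}\label{ims}
 \langle\theta u_j,H\theta u_j\rangle
 =\lambda_j\int\theta^2|u_j|^2+h^2\int|\nabla\theta|^2|u_j|^2 .
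\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Replace $A$ by the gauge equivalent potential $A-\nabla\Delta^{-1}\dv A$. It
is smooth and bounded with bounded derivatives, and it satisfies
$\|\nabla A\|_2=\|B\|_2$. Choose a ball $\Omega$ and a function $\theta$ with
$\theta=0$ on $\supp V$ and $\theta=1$ outside $\Omega$. The left side of
\eqref{ims} is then non-negative. Summing over $j$ gives
\[
 \int_{\bR^3\setminus\Omega}|e|\le\int\theta^2|e|\le Ch^2\int_\Omega n .
\]
Since $e_0=0$ outside $\Omega$, the claim follows from \eqref{integrated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The trace in \eqref{energy} is the infimum of the sums of the quadratic form
of $T_h(A)-V$ over finite orthonormal families in $C_0^\infty$. Each such sum
is continuous in $A\in H^1$, as is the field energy. We may therefore restrict
\eqref{energy} to $A\in C_0^\infty$ and use Theorem \ref{thm:fixed}.

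The choice $A=0$ gives the upper bound. For the lower bound put $X=h\|B\|_2$,
so that the field energy equals $h^{-3}\beta hX^2$. By Young's inequality,
\[
 CX^{8/7}+CX^{3/2}\le\beta hX^2+C'\big((\beta h)^{-4/3}+(\beta h)^{-3}\big).
\]
This proves \eqref{main}. If $\beta h^2\ge\kappa_0$, then
$(\beta h)^{-1}\le h/\kappa_0$, and the right side of \eqref{main} is
$O(h^{-2+1/3})$.
\end{proof}

\subsection{The localized model with scales}

The next result is \cite[Theorem 3.1]{EFS2} with $\e=1/3$. It is not used in
the rest of the paper.

\begin{corollary}\label{cor:local}
Let $f,L>0$. Let $\psi\in C_0^\infty(B(L))$ and $V\in C^2(\overline{B(L)})$ be
real, with $|\psi|+L|\nabla\psi|\le C_0$ and
$|\partial^\alpha V|\le C_0f^2L^{-|\alpha|}$ for $|\alpha|\le2$. If
$h\le h_0fL$ and $\beta h^2\ge\kappa_0f^2L$, then
\[
 \Big|\inf_A\Big(\Tr\big[\psi(T_h(A)-V)\psi\big]_-+\beta\int_{B(2L)}|\nabla A|^2\Big)
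 -\int\psi^2e_0\Big|\le Ch^{-5/3}f^{11/3}L^{5/3},
\]
where $C$ depends only on $C_0$, $h_0$ and $\kappa_0>0$.
\end{corollary}

\begin{proof}
By scaling we may take $f=L=1$. Extend $V$ to a function in $C_0^2(B(2))$ of
comparable norm, and use \eqref{scale} to achieve \eqref{norm}. As before it
suffices to consider smooth $A$. Let $\bar A$ be its mean over $B(2)$, and let
$\chi\in C_0^\infty(B(2))$ equal $1$ on $B(1)$. Replacing $A$ by
$A'=\chi(A-\bar A)$ does not change the trace, and
$\|\nabla A'\|_2\le C\|\nabla A\|_{L^2(B(2))}$ by the Poincar\'e inequality.
For $H=T_h(A')-V$ we have
\[
 \int\psi^2e\le\Tr[\psi H\psi]_-\le\int\psi^2e+h^2\int|\nabla\psi|^2n .
\]
The first inequality follows from $\psi H\psi\ge\psi H_-\psi$. The second
follows by using the $u_j$ as trial functions, together with \eqref{ims}. Now
apply \eqref{integrated} and minimize as in the preceding proof.
\end{proof}

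\section{Proof of the Pointwise Theorem \ref{thm:point}}\label{sec:green}

From now on all constants $C$ are universal. By translation we may take $y=0$.
Subtracting a constant from $A$ changes none of $n$, $e$, $m$, so we also
assume $A(0)=0$. We write $m=m(0)$, $r=|x|$ and $\hat x=x/r$.

\subsection{The Green function}

Operators act on $2\times2$ matrix valued functions column by column. We set
$\langle F,F'\rangle=\int\tr F^*F'$, where $\tr$ is the matrix trace, and we
identify scalars with multiples of the unit matrix.

Let $z\in\bC\setminus[-1,\infty)$. Evaluation at $0$ is bounded on $H^2$, so
there is a matrix valued $G_z\in L^2$ with
\begin{equation}\label{eval}
 \big((H-\bar z)^{-1}v\big)(0)=\int G_z^*\,v\qquad\text{for all }v\in L^2 .
\end{equation}
It solves $(H-z)G_z=\delta_0$ in the sense of distributions. Because
$C_0^\infty$ is a core, it is the only solution in $L^2$. In particular,
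\begin{equation}\label{resolvent}
 G_z-G_{z'}=(z-z')(H-z)^{-1}G_{z'} .
\end{equation}

Let $\mu$ be $1+\lambda^2$ times the spectral measure of $H$ in the vector
$G_i$. It is a positive measure on $[-1,\infty)$ with
$\int(1+\lambda^2)^{-1}\rd\mu<\infty$. By \eqref{resolvent},
$G_z=(H-i)(H-z)^{-1}G_i$, and so \eqref{eval} and \eqref{resolvent} give
\begin{equation}\label{stieltjes}
 \tr(G_z-G_{z'})(0)=(z-z')\langle G_{\bar z},G_{z'}\rangle
 =\int\Big(\frac1{\lambda-z}-\frac1{\lambda-z'}\Big)\rd\mu(\lambda).
\end{equation}
Moreover $\int G_i^*u_j=u_j(0)/(\lambda_j+i)$. Thus the part of $\mu$ on the
negative axis consists of the masses $|u_j(0)|^2$ at the points $\lambda_j$,
and
\[
 n(0)=\mu\big([-1,0)\big),\qquad e(0)=\int\lambda_-\,\rd\mu(\lambda).
\]

The corresponding objects for the constant potential $V(0)$ and $A=0$ are
\[
 \rd\mu_0(\lambda):=\frac{[\lambda+V(0)]_+^{1/2}}{2\pi^2h^3}\,\rd\lambda,\qquad
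 g_0(z):=\frac{i\sqrt{z+V(0)}}{2\pi h^3}.
\]
Here and below, square roots of numbers in $\bC\setminus[0,\infty)$ have
positive imaginary part. Elementary integrations show that
$\int\lambda_-\,\rd\mu_0=e_0(0)$, and that $g_0(z)-g_0(z')$ equals the right
side of \eqref{stieltjes} with $\mu_0$ in place of $\mu$.

\begin{proposition}\label{prop:green}
Suppose that $hm\le1$, and put $\tau:=\max\{h^{2/3},(hm)^{4/7}\}\le1$. If
$|z|\le2$ and $s:=\dist(z,[-1,\infty))\ge\tau$, then the limit
\[
 g(z):=\lim_{x\to0}\tr\Big(G_z(x)-\frac1{4\pi h^2r}\Big)
\]
exists, and
\[
 |g(z)-g_0(z)|\le Ch^{-3}(\tau/s)^3 .
\]
\end{proposition}

The proof is postponed to Section \ref{sec:par}. Note that the left side of
\eqref{stieltjes} equals $g(z)-g(z')$.

\subsection{From the Green function to the energy density}

\begin{proof}[Proof of Theorem \ref{thm:point}]
{\it Step 1: $hm\le1$.} For $\tau\le t\le1$, the proposition and
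\eqref{stieltjes} give
\begin{equation}\label{dos}
 \int\frac{\rd\mu(\lambda)}{\lambda^2+t^2}=\frac{g(it)-g(-it)}{2it}\le\frac{C}{h^3t}.
\end{equation}
Taking $t=1$ shows that $n(0)\le Ch^{-3}$.

Let $\Gamma$ be the positively oriented boundary of the half disc
$\{|z|<2,\ \re z<0\}$, with the segment from $-i\tau$ to $i\tau$ removed. For
$\lambda\ge-1$, the integral of $(2\pi i)^{-1}z/(z-\lambda)$ over the complete
boundary is $\lambda_-$. Computing the contribution of the removed segment, we
find
\begin{equation}\label{pleijel}
 0\le\lambda_--\frac1{2\pi i}\int_\Gamma\frac{z\,\rd z}{z-\lambda}
 =\frac1\pi\int_0^\tau\frac{t^2\,\rd t}{\lambda^2+t^2}\le\frac{\tau^3}{\lambda^2+\tau^2}.
\end{equation}
Since $\int_\Gamma z\,\rd z=0$, we may replace $(z-\lambda)^{-1}$ here by
$(z-\lambda)^{-1}-(i-\lambda)^{-1}$, which is $O((1+\lambda^2)^{-1})$
uniformly on $\Gamma$. On $\Gamma$ we have $s\ge\tau$ and $s\ge|z|/2$.
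Integrate \eqref{pleijel} against $\mu$, and use Fubini's theorem,
\eqref{stieltjes}, and \eqref{dos} with $t=\tau$. The constant $g(i)$ drops
out, again because $\int_\Gamma z\,\rd z=0$, and we obtain
\[
 \Big|e(0)+\frac1{2\pi i}\int_\Gamma z\,g(z)\,\rd z\Big|\le Ch^{-3}\tau^2 .
\]
The same argument for $\mu_0$ gives this bound for $e_0(0)$ and $g_0$.
Subtracting and using the proposition,
\[
 |e(0)-e_0(0)|\le Ch^{-3}\Big(\tau^2+\tau^3\int_\Gamma\frac{|\rd z|}{|z|^2}\Big)
 \le Ch^{-3}\tau^2\le Ch^{-3}\big(h^{4/3}+(hm)^{8/7}\big).
\]

{\it Step 2: $hm>1$.} Apply \eqref{scale} with $\Lambda=hm$. The new operator
has the same $n$ and still satisfies \eqref{norm}. Its parameters are
$h/\sqrt\Lambda$ and $m/\sqrt\Lambda$, whose product is $1$. Step 1 therefore
gives $n(0)\le Ch^{-3}(hm)^{3/2}$. Since $|e(0)|\le n(0)$ and
$|e_0(0)|\le h^{-3}$, the bound on $|e(0)-e_0(0)|$ follows as well.
\end{proof}

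\section{Proof of Proposition \ref{prop:green}}\label{sec:par}

Fix $z$ as in the proposition, so that $\tau\le s\le2$. We use two lengths,
\[
 \ell:=h/s,\qquad \eta:=hs^{-3/4}\le2\ell .
\]
The first is the decay length of the Green function, and the second is the
scale on which $A$ will be smoothed. We also introduce a weight and an
associated norm,
\[
 w(x):=\frac{e^{-r/(8\ell)}}{h^2r},\qquad \|w\|_2^2=\frac{16\pi}{h^3s},\qquad
 \|f\|_w:=\frac{\|fw\|_2}{\|w\|_2}.
\]
The following lemma, proved in Section \ref{sec:gauge}, provides a gauge in
which the radial component of the vector potential is small.

\begin{lemma}\label{lm:gauge}
There is a smooth real function $\varphi$, with $\varphi(x)=O(r^2)$ at the
origin, such that $a:=A-\nabla\varphi$ and $\nabla a$ grow at most linearly and
\[
 \|\hat x\cdot a\|_w\le Cm\eta,\qquad
 \|\nabla a\|_w+\|a/r\|_w\le Cm\ell/\eta,\qquad
 \big\||a|^2\big\|_w\le C\big(m\ell^2/\eta\big)^2 .
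\]
The function $\varphi$ depends on $z$ only through $\eta$.
\end{lemma}

\subsection{An approximate Green function}

Define
\[
 \Phi_z(x):=\frac{e^{irk(x)/h}}{4\pi h^2r},\qquad
 k(x):=\sqrt{z+\tfrac12\big(V(x)+V(0)\big)} .
\]
Note that $\overline{\Phi_{\bar z}}=\Phi_z$. The distance from $k^2$ to
$[0,\infty)$ is at least $s$. Hence $k$ is $C^2$, and
\begin{equation}\label{k}
 s\le|k|^2\le3,\qquad s\le\big|k^2-(\re k)^2\big|\le2|k|\im k .
\end{equation}
For $S=rk$ we have $\nabla S=k\hat x+r\nabla k$ and
$\Delta S-\frac2r\partial_rS=r\Delta k$. Away from the origin, therefore,
\begin{equation}\label{DPhi}
 D\Phi_z=\big((k+ih/r)\hat x+r\nabla k\big)\Phi_z,\qquad
 D^2\Phi_z=\big(\nabla S\cdot\nabla S-ihr\Delta k\big)\Phi_z .
\end{equation}
The difference $\Phi_z-(4\pi h^2r)^{-1}$ is Lipschitz near the origin, where
it takes the value $g_0(z)/2$. Using $4k\nabla k=\nabla V$, we conclude that
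$(D^2-V-z)\Phi_z=\delta_0+R\Phi_z$ with
\[
 R:=\tfrac12\big(V(0)-V(x)+x\cdot\nabla V(x)\big)+r^2\,\nabla k\cdot\nabla k-ihr\Delta k .
\]
The first term of $R$ is $O(r^2)$ by Taylor's formula. Also
$|\nabla k|\le C|k|^{-1}$ and $|\Delta k|\le C|k|^{-3}$. In terms of
$t:=r/(|k|\ell)\ge r/(2\ell)$, the bounds \eqref{k} give $h/|k|^2\le\ell$ and
\[
 |e^{irk/h}|\le e^{-t/2},\qquad r|\nabla k|\le C\ell t,\qquad |R|\le C\ell^2(t^2+t).
\]
Absorbing the powers of $t$ into the exponential, we arrive at
\begin{equation}\label{Phi}
 |\Phi_z|\le Cw,\qquad r|\nabla k|\,|\Phi_z|\le C\ell w,\qquad |R\Phi_z|\le C\ell^2w .
\end{equation}

Now we include the field. Since $e^{i\varphi/h}He^{-i\varphi/h}=T_h(a)-V$ and
$\varphi(0)=0$,
\begin{equation}\label{param}
 (H-z)\,e^{-i\varphi/h}\Phi_z=\delta_0+e^{-i\varphi/h}F_z,
\end{equation}
where
\begin{equation}\label{F}
 F_z:=(R+|a|^2)\Phi_z+(2a\cdot D-ih\dv a)\Phi_z+h\,\bsigma\cdot B\,\Phi_z .
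\end{equation}

\subsection{Estimate of the error terms}

From \eqref{DPhi}, \eqref{Phi}, $|B|\le C|\nabla a|$ and
$\ell|a|\le\ell^2+|a|^2$ we get
\[
 |F_z|\le C\Big(\ell^2+|a|^2+|\hat x\cdot a|+h|a|/r+h|\nabla a|\Big)w .
\]
Recall that $h\le\tau^{3/2}$, $hm\le\tau^{7/4}$ and $\tau\le s\le2$.
Lemma \ref{lm:gauge} then yields
\begin{align}
 \ell^2+\big\||a|^2\big\|_w&\le C\big(h^2s^{-2}+(hm)^2s^{-5/2}\big)\le C\tau^3s^{-2},
 \label{quad}\\
 \|\hat x\cdot a\|_w+h\|a/r\|_w+h\|\nabla a\|_w
 &\le Chm\big(s^{-3/4}+s^{-1/4}\big)\le C\tau^{3/2}s^{-1/2}.\nonumber
\end{align}
Since $\tau^3s^{-2}\le\tau^{3/2}s^{-1/2}$, it follows that
\begin{equation}\label{Fnorm}
 \|F_z\|_2^2\le C\|w\|_2^2\,\tau^3s^{-1}\le Ch^{-3}\tau^3s^{-2}.
\end{equation}
All of this holds for $\bar z$ as well, with the same $\varphi$.

Write $\wt F_z=e^{-i\varphi/h}F_z\in L^2$. By \eqref{param} and the uniqueness
of $G_z$,
\begin{equation}\label{GPhi}
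 G_z=e^{-i\varphi/h}\Phi_z-(H-z)^{-1}\wt F_z .
\end{equation}
The last term is continuous and $\varphi=O(r^2)$. So the limit $g(z)$ exists,
and by \eqref{eval} it equals $g_0(z)-\langle G_{\bar z},\wt F_z\rangle$.
Inserting \eqref{GPhi} for $\bar z$, we obtain the identity
\begin{equation}\label{second}
 g(z)-g_0(z)=-\int\Phi_z\tr F_z
 +\big\langle(H-\bar z)^{-1}\wt F_{\bar z},\wt F_z\big\rangle .
\end{equation}

By \eqref{Fnorm} and $\|(H-\bar z)^{-1}\|\le1/s$, the second term on the right
is at most $Ch^{-3}(\tau/s)^3$ in absolute value.

In the first term, the two parts of \eqref{F} that are linear in the field do
not contribute. Indeed, $\tr\bsigma\cdot B=0$, and
\[
 \int\Phi_z\,(2a\cdot D-ih\dv a)\Phi_z=-ih\int\dv\big(a\Phi_z^2\big)=0 .
\]
There are no boundary terms, because $a\Phi_z^2$ is $O(1/r)$ at the origin and
decays exponentially at infinity. By \eqref{Phi}, the Schwarz inequality and
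\eqref{quad}, what remains is
\[
 \Big|2\int(R+|a|^2)\Phi_z^2\Big|\le C\|w\|_2^2\Big(\ell^2+\big\||a|^2\big\|_w\Big)
 \le Ch^{-3}(\tau/s)^3 .
\]
This proves Proposition \ref{prop:green}, given Lemma \ref{lm:gauge}.\qed

\subsection{Choice of the gauge}\label{sec:gauge}

\begin{proof}[Proof of Lemma \ref{lm:gauge}]
For a continuous function $f$ put
\[
 [f]_\rho:=\Big(\frac1{|B(\rho)|}\int_{B(\rho)}|f|^2\Big)^{1/2},\qquad
 [f]_*:=\sup_{\rho>0}\,[f]_\rho .
\]
We use the same notation for locally bounded $f$. Then $m=[\nabla A]_*$ and
$[f(t\,\cdot)]_\rho=[f]_{t\rho}$, and $|f(0)|\le[f]_*$ for continuous $f$. If
$\zeta$ is bounded and supported in $B(1)$, and
$\zeta_t:=t^{-3}\zeta(\cdot/t)$, then
\begin{equation}\label{conv}
 [f*\zeta_t]_*\le C\|\zeta\|_\infty[f]_* .
\end{equation}
Indeed, for $\rho\ge t$ Young's inequality gives
$[f*\zeta_t]_\rho\le C\|\zeta\|_\infty[f]_{2\rho}$. For $\rho\le t$ we use that
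$|f*\zeta_t|\le C\|\zeta\|_\infty[f]_{2t}$ on $B(t)$.

Fix a real $\chi\in C_0^\infty(B(1))$ with $\int\chi=1$, and set
$\wt A:=A*\chi_\eta-(A*\chi_\eta)(0)$. We have
\[
 A-A*\chi_\eta=\sum_{j=1}^3\int_0^\eta(\partial_jA)*(x_j\chi)_t\,\rd t,\qquad
 \partial_j\nabla\wt A=\eta^{-1}(\nabla A)*(\partial_j\chi)_\eta .
\]
Since $A(0)=0$, also $|(A*\chi_\eta)(0)|\le[A-A*\chi_\eta]_*$. Thus
\eqref{conv} gives
\begin{equation}\label{smooth}
 [A-\wt A]_*\le Cm\eta,\qquad [\nabla\wt A]_*\le Cm,\qquad [\nabla^2\wt A]_*\le Cm/\eta .
\end{equation}

Let $\varphi$ be the line integral of the smoothed potential,
\[
 \varphi(x):=\int_0^1x\cdot\wt A(tx)\,\rd t .
\]
Since $\wt A(0)=0$, we have $\varphi=O(r^2)$ and $a(0)=0$. The derivatives of
$\wt A$ are bounded, so $a$ and $\nabla a$ grow at most linearly. Moreover
$\partial_r\varphi=\hat x\cdot\wt A$, whence
\begin{equation}\label{a1}
 [\hat x\cdot a]_\rho\le[A-\wt A]_*\le Cm\eta .
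\end{equation}
Next,
\[
 |\nabla^2\varphi(x)|\le C\int_0^1\Big(|(\nabla\wt A)(tx)|+r|(\nabla^2\wt A)(tx)|\Big)\rd t,
 \qquad \frac{|a(x)|}r\le\int_0^1|(\nabla a)(tx)|\,\rd t .
\]
Minkowski's inequality and \eqref{smooth} give, first for $\nabla a$ and then
for $a/r$,
\begin{equation}\label{a2}
 [\nabla a]_\rho+[a/r]_\rho\le Cm(1+\rho/\eta).
\end{equation}
The Sobolev embedding $H^1\subset L^4$ on the ball $B(\rho)$ now gives
\begin{equation}\label{a3}
 \big[|a|^2\big]_\rho\le C\big([a]_\rho+\rho[\nabla a]_\rho\big)^2
 \le Cm^2\rho^2(1+\rho/\eta)^2 .
\end{equation}

Finally, splitting $\bR^3$ into the shells $2^{j-1}\ell<r\le2^j\ell$ shows that
\[
 \|f\|_w^2\le C\sum_{j\in\bZ}2^je^{-2^j/8}\,[f]_{2^j\ell}^2 .
\]
For $\rho=2^j\ell$ we have $1+\rho/\eta\le2(1+2^j)\ell/\eta$. Inserting
\eqref{a1}, \eqref{a2} and \eqref{a3} and summing over $j$ gives the three
bounds of the lemma.
\end{proof}

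\begin{thebibliography}{BFFGS}

\bibitem[AK]{AK} S. Agmon, Y. Kannai: {\it On the asymptotic behavior of
spectral functions and resolvent kernels of elliptic operators.} Israel J.
Math. {\bf 5} (1967), 1--30.

\bibitem[Av]{Av} V. G. Avakumovi\'c: {\it \"Uber die Eigenfunktionen auf
geschlossenen Riemannschen Mannigfaltigkeiten.} Math. Z. {\bf 65} (1956),
327--344.

\bibitem[BFFGS]{BFFGS} L. Bugliaro, C. Fefferman, J. Fr\"ohlich, G. M. Graf,
J. Stubbe: {\it A Lieb--Thirring bound for a magnetic Pauli Hamiltonian.}
Commun. Math. Phys. {\bf 187} (1997), 567--582.

\bibitem[CN]{CN} H. D. Cornean, G. Nenciu: {\it On eigenfunction decay for two
dimensional magnetic Schr\"odinger operators.} Commun. Math. Phys. {\bf 192}
(1998), 671--685.

\bibitem[EFS1]{EFS1} L. Erd\H os, S. Fournais, J. P. Solovej: {\it Stability
and semiclassics in self-generated fields.} arXiv:1105.0506.

\bibitem[EFS2]{EFS2} L. Erd\H os, S. Fournais, J. P. Solovej: {\it Second
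order semiclassics with self-generated magnetic fields.} arXiv:1105.0512.

\bibitem[EFS3]{EFS3} L. Erd\H os, S. Fournais, J. P. Solovej: {\it Scott
correction for large atoms and molecules in a self-generated magnetic field.}
arXiv:1105.0521.

\bibitem[ES]{ES} L. Erd\H os, J. P. Solovej: {\it Ground state energy of large
atoms in a self-generated magnetic field.} arXiv:0903.1816.

\bibitem[FS]{FS} R. L. Frank, J. Sabin: {\it Sharp Weyl laws with singular
potentials.} arXiv:2007.04284.

\bibitem[Iv]{Iv} V. Ivrii: {\it Local trace asymptotics in the self-generated
magnetic field.} arXiv:1108.4188.

\bibitem[LLS]{LLS} E. H. Lieb, M. Loss, J. P. Solovej: {\it Stability of
matter in magnetic fields.} Phys. Rev. Lett. {\bf 75} (1995), 985--989.

\bibitem[Ne]{Ne} G. Nenciu: {\it On asymptotic perturbation theory for quantum
mechanics: almost invariant subspaces and gauge invariant magnetic
perturbation theory.} J. Math. Phys. {\bf 43} (2002), 1273--1298.

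\bibitem[Pl]{Pl} \AA. Pleijel: {\it On a theorem by P. Malliavin.} Israel J.
Math. {\bf 1} (1963), 166--168.

\bibitem[Sa]{Sa} S. Y. Sadov: {\it Two analogs of Pleijel's inequality.}
arXiv:1103.1175.

\bibitem[Sh]{Sh} Z. Shen: {\it On moments of negative eigenvalues for the
Pauli operator.} J. Differential Equations {\bf 149} (1998), 292--327.

\bibitem[SS]{SS} J. P. Solovej, W. L. Spitzer: {\it A new coherent states
approach to semiclassics which gives Scott's correction.} Commun. Math. Phys.
{\bf 241} (2003), 383--420.

\bibitem[St]{St} E. M. Stein: {\it Singular Integrals and Differentiability
Properties of Functions.} Princeton University Press, 1970.

\end{thebibliography}

\end{document}
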